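\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\title[Minimal Lagrangian tori and their spectral data.]{Minimal Lagrangian tori in
$\mathbb{CP}^2$ and their spectral data: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C43, 58E20}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\begin{abstract}
McIntosh showed that minimal Lagrangian tori in $\CP^2$, and hence special Lagrangian
cones over tori in $\C^3$, are classified by spectral data. I give a short,
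self-contained proof of this theorem, including the case of singular spectral curves.
It uses no formal Killing fields, loop group factorisations or $\theta$-functions, and
it does not rely on the classification of harmonic tori.
\end{abstract}

\maketitle

\section{Introduction.}

A special Lagrangian cone in $\C^3$ over a torus projects to a minimal Lagrangian torus
in $\CP^2$. McIntosh \cite[Theorem 1]{McI03} put these tori in bijection with spectral
data $(X,\lambda,\caL,\mu)$. Here $\lambda:X\to\hat\C$ is a three-sheeted real curve,
$\caL$ is a line bundle on it, $\mu$ is an involution, and a certain linear flow on a
generalised Jacobian must be doubly periodic. This classification lies behind the
existence of families of tori of every dimension \cite{CarM} and the lower bounds for
their area and index \cite{Has}. The purpose of this note is to prove it in a few pages,
starting from the equations of the surface. It appears below as theorem \ref{th:main}.

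The proof in \cite{McI03} is the last step of a long argument. One first shows that a
torus has a polynomial Killing field, by constructing a formal power series solution of
the Lax equation and then using elliptic theory to truncate it
\cite{PinS,FerPPS,BolPW,Bur}. Next one classifies the non-isotropic harmonic tori in
$\CP^n$, using loop group factorisation and the dressing orbit of a vacuum solution
\cite{McI95,McI96,McI98}. Finally the Lagrangian symmetry is followed through that
classification in both directions. The later work of Hunter \& McIntosh \cite{HunM} on
Hamiltonian stationary tori takes the same route. Sharipov \cite{Sha} and Ma \& Ma
\cite{MaMa} use $\theta$-functions instead, and work with smooth spectral curves only.

Three observations replace this machinery. The first two occupy section three. For every
unimodular value of the spectral parameter the Lax equation has a periodic solution, and
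all these solutions lie in one finite dimensional space, so linear algebra produces a
polynomial Killing field. Then a look at leading terms shows that polynomial Killing
fields have no zero divisors, and since $3$ is prime they generate a cubic field. This
gives the curve. The third observation is in section four. The two symmetries of $\caL$
are pairings on a rank three bundle over the Riemann sphere, and Liouville's theorem
applied to these pairings yields the surface together with all its equations. Because
this takes place on the sphere, singularities of $X$ cause no extra work.

Several ingredients are borrowed. The use of commuting holonomy is due to Hitchin
\cite{Hit}, and the use of an elliptic operator to obtain finiteness is due to him and
to Pinkall \& Sterling \cite{PinS}. It is also familiar in soliton theory that products
of eigenfunctions solve the linearised equation. I have not seen these facts combined as
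in proposition \ref{prop:killing}. The definition of $X$ by the algebra of all
polynomial Killing fields, and the trace inner product, come from
\cite{McI95,McI98,McI04}. The section $\psi$ below is a Baker--Akhiezer function in the
sense of Krichever \cite{Kri}, and the way the involutions act on it goes back to
Veselov \& Novikov \cite{VesN} (see \cite{CheS,Sha,Mir} for the present geometry). The
gauge transformation in lemma \ref{lem:back} is taken from \cite{FerPPS}, as explained
in \cite{McI04}.

Besides linear o.d.e.\ and basic facts about algebraic curves, including the
Riemann--Roch formula on the sphere, two results are quoted. One is that an elliptic
operator on a compact manifold has finite dimensional kernel. The other is a case of
Grauert's theorem \cite[\S I.8]{BarHPV}: if $\caE$ is a holomorphic vector bundle over
$\hat\C\times\C^2$ whose restriction to $\hat\C\times\{p\}$ has $H^1=0$, then every
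section of that restriction extends over $\hat\C\times N$ for some neighbourhood $N$
of $p$.

\smallskip\noindent
\textbf{Notation.} We write $\hat\C$ for the Riemann sphere and
$B=\C[\lambda,\lambda^{-1}]$. The standard basis of $\C^3$ is labelled $e_{-1},e_0,e_1$,
and Hermitian products are linear in the first argument. For a matrix function of
$\lambda$ we set $\xi^*(\lambda)=\xi(\bar\lambda^{-1})^\dagger$, where $\dagger$ is the
conjugate transpose.

\section{Preliminaries.}

\subsection{The structure equations.}

An immersion $\varphi:\C\to\CP^2$ is Lagrangian exactly when it has a horizontal lift
$f:\C\to S^5$, which is then unique up to a constant phase. Horizontality means
$f_z,f_{\bar z}\perp f$, conformality means $f_z\perp f_{\bar z}$, and the tension field
of $\varphi$ is represented by the part of $f_{z\bar z}$ orthogonal to $f$. So the
conformal minimal Lagrangian immersions are the maps $\varphi=[f]$ for which
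\begin{equation}\label{eq:ML}
|f|=1,\quad f_z\neq0,\quad f,f_z,f_{\bar z}\ \text{are mutually orthogonal},\quad
f_{z\bar z}\in\C f.
\end{equation}
Put $s=|f_z|$ and $Q=\langle f_{zzz},f\rangle$. Differentiating the orthogonality
relations gives $|f_{\bar z}|=s$, $Q=-\langle f_{zz},f_{\bar z}\rangle$ and
\begin{equation}\label{eq:structure}
f_{z\bar z}=-s^2f,\quad
f_{zz}=\frac{2s_z}{s}f_z-\frac{Q}{s^2}f_{\bar z},\quad
f_{\bar z\bar z}=\frac{2s_{\bar z}}{s}f_{\bar z}+\frac{\bar Q}{s^2}f_z.
\end{equation}
The identity $(f_{zz})_{\bar z}=(f_{z\bar z})_z$ then reads
\begin{equation}\label{eq:gauss}
Q_{\bar z}=0,\qquad (\log s^2)_{z\bar z}=|Q|^2s^{-4}-s^2.
\end{equation}

We regard an oriented minimal Lagrangian torus with base point as a doubly periodic
conformal immersion $\varphi:\C\to\CP^2$, based at $0$. Two tori are congruent when
$\tilde\varphi(z)=g\varphi(cz)$ for some $g\in U_3$ and $c\in\C^*$. In particular a torus
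is identified with its finite covers, which spectral data cannot tell apart. For a torus
$s$ and $Q$ are doubly periodic, so $Q$ is constant. It is non-zero, as we see by
integrating the second equation in \eqref{eq:gauss}. We therefore scale $z$ so that
$Q=1$, which fixes $z$ up to a cube root of unity.

Now define
\begin{gather*}
\alpha=(D+\Phi)\,dz-(D^*+\Phi^*)\,d\bar z,\\
D=\frac{s_z}{s}\begin{pmatrix}-1&0&0\\0&0&0\\0&0&1\end{pmatrix},\qquad
\Phi=\begin{pmatrix}0&0&\lambda s^{-2}\\ s&0&0\\ 0&s&0\end{pmatrix},
\end{gather*}
and note that $\Phi^3=\lambda I$. When $Q$ is a unimodular constant,
\eqref{eq:structure} says that the unitary frame
\begin{equation}\label{eq:frame}
(-f_{\bar z}/s,\ f,\ f_z/s)
\end{equation}
has Maurer--Cartan form $\alpha|_{\lambda=Q}$. In that case $d+\alpha$ is flat for every
$\lambda\in\C^*$. Indeed, flatness consists of the identity
$\Phi_{\bar z}=[D^*,\Phi]$, its adjoint, and the equation
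$D_{\bar z}+(D^*)_z=[\Phi^*,\Phi]$, which is \eqref{eq:gauss}. Finally, $\alpha$ has the
two symmetries
\begin{equation}\label{eq:sym}
\alpha^*=-\alpha=\alpha^\mu,\quad\text{where}\quad
\xi^\mu(\lambda)=T\xi(-\lambda)^tT,\quad Te_j=(-1)^je_{-j}.
\end{equation}

\subsection{Spectral data.}\label{sec:data}

The spectral curve of \cite{McI03} is not assumed to be smooth, and at singular points
its ``line bundle'' is to be understood as an $\caO_X$-module (see the discussion in
\cite[\S1]{HunM}). So by \emph{spectral data} we mean $(X,\lambda,\caL,\mu)$ with the
following properties.
\begin{enumerate}
\item[(a)] $X$ is a reduced irreducible projective curve and $\lambda:X\to\hat\C$ has
degree three. It has a single zero $P_0$ and a single pole $P_\infty$, both smooth points
of $X$, and each fibre over $|\lambda|=1$ has three distinct points.
\item[(b)] $\mu$ is a holomorphic involution of $X$ covering $\lambda\mapsto-\lambda$.
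There is also an antiholomorphic involution $\rho$, covering
$\lambda\mapsto\bar\lambda^{-1}$, which is the identity over $|\lambda|=1$.
\item[(c)] $\caL$ is a torsion free coherent sheaf of rank one with
$\mathcal{E}nd(\caL)=\caO_X$.
\item[(d)] There are isomorphisms $\overline{\rho_*\caL}\cong\caL^{-1}(R)$ and
$\mu_*\caL\cong\caL^{-1}(R)$, the first of which is positive over $|\lambda|=1$.
\end{enumerate}
For smooth $X$ of genus $g$, (c) says that $\caL$ is a line bundle, $R$ is the
ramification divisor of $\lambda$, and (d) forces $\deg\caL=g+2$. These are the
conditions of \cite[\S4.1]{McI03}. For singular $X$, (c) is the maximality condition of
Segal \& Wilson \cite[\S6]{SegW} (see also \cite{KleLSS}), which every line bundle
satisfies. In general $\caL^{-1}(R)$ means $\mathcal{H}om(\caL,\caO_X(R))$, where
$\lambda_*\caO_X(R)$ is the sheaf of rational functions dual to $\lambda_*\caO_X$ under
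the trace $\Tr$, the sum over the three sheets. At smooth points this is the usual
$\caO_X(R)$.

We will use (d) in the following form. For a function $a$ put
$a^*=\overline{a\circ\rho}$ and $a^\mu=a\circ\mu$. The isomorphisms in (d) assign to
local sections $v,w$ of $\caL$ local sections $vw^*$ and $vw^\mu$ of $\caO_X(R)$, and
positivity means that $vv^*\geq0$ over $|\lambda|=1$. On the rank three vector bundle
$E=\lambda_*\caL$ set
\begin{equation}\label{eq:pairings}
h(v,w)=\Tr(vw^*),\qquad b(v,w)=\Tr(vw^\mu).
\end{equation}
The trace identifies $\lambda_*(\caL^{-1}(R))$ with the dual of $E$: locally this is the
adjunction $\Hom_A(M,\Hom_{\caO}(A,\caO))=\Hom_{\caO}(M,\caO)$ for a module $M$ over an
$\caO$-algebra $A$. So (d) is equivalent to the existence of two holomorphic pairings on
$E$, non-degenerate over all of $\hat\C$, such that
\begin{equation}\label{eq:adjoint}
h(av,w)=h(v,a^*w),\qquad b(av,w)=b(v,a^\mu w).
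\end{equation}
Here $h$ is sesquilinear, pairs the fibres at $\lambda$ and $\bar\lambda^{-1}$, and is
positive definite for $|\lambda|=1$, while $b$ is bilinear and pairs the fibres at
$\lambda$ and $-\lambda$.

Put $X^\circ=X\setminus\{P_0,P_\infty\}$. Choose a cube root $\zeta$ of $\lambda$ near
$P_\infty$, and define the cube root $\zeta$ near $P_0$ by $\zeta^*=\zeta^{-1}$. Since
$\mu$ is an involution, $\zeta^\mu=-\zeta$ near both points. This determines $\mu$, and
$\rho$ is determined by its fixed points. So an \emph{equivalence} of spectral data is
simply an isomorphism of the triples $(X,\lambda,\caL)$.

For $z\in\C$ let $L_z$ be the line bundle on $X$ whose local sections are the holomorphic
functions $\theta$, defined away from $P_0$ and $P_\infty$, for which
\[
e^{-z\zeta}\theta\ \text{extends over}\ P_\infty,\qquad
e^{\bar z/\zeta}\theta\ \text{extends over}\ P_0.
\]
Let $X'$ be $X$ with the three points $O_1,O_2,O_3$ over $\lambda=1$ glued together. The
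sections with $\theta(O_1)=\theta(O_2)=\theta(O_3)$ form a line bundle $L'_z$ on $X'$,
and $L':\C\to Jac(X')$ is a real homomorphism. It is the homomorphism so named in
\cite{McI03}. For it has the symmetries $\overline{\rho_*L'_z}\cong L'_{-z}$ and
$\mu_*L_z\cong L_{-z}$, and $\partial L'/\partial z$ at $z=0$ is the derivative at
$P_\infty$ of the Abel map with respect to $t=\zeta^{-1}(P)$, because $\caO(P-P_\infty)$
has the local generator $(1-t\zeta)^{-1}=e^{t\zeta}+O(t^2)$. A different choice of
$\zeta$ multiplies $z$ by a cube root of unity.

\section{From tori to spectral data.}

In this section $\varphi$ is a minimal Lagrangian torus with $Q=1$ and period lattice
$\Lambda$. We move it so that the frame \eqref{eq:frame} equals $I$ at $z=0$. Let $F$
solve $dF=F\alpha$ with $F(0)=I$. It is holomorphic in $\lambda\in\C^*$, unitary for
$|\lambda|=1$, and equal to \eqref{eq:frame} at $\lambda=1$.

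\subsection{Polynomial Killing fields.}

A \emph{polynomial Killing field} is a Laurent polynomial $\xi$ in $\lambda$, whose
coefficients are smooth maps $\C\to\gl_3(\C)$, such that
\begin{equation}\label{eq:lax}
d\xi=[\xi,\alpha],\quad\text{or equivalently}\quad \xi(z)=F(z)^{-1}\xi(0)F(z).
\end{equation}

\begin{prop}\label{prop:killing}
There is a non-zero, trace free, $\Lambda$-periodic polynomial Killing field.
\end{prop}
\begin{proof}
Fix $\lambda$ with $|\lambda|=1$. For $\tau\in\Lambda$ we have $F(z+\tau)=F(\tau)F(z)$,
so the unitary matrices $F(\tau)$ commute. They are simultaneously diagonalisable, and
hence commute with some trace free $Y\neq0$. Then $y=F^{-1}YF$ is a non-zero, trace free,
$\Lambda$-periodic solution of $dy=[y,\alpha]$ for this value of $\lambda$.

We claim that $y$ lies in a finite dimensional space which does not depend on $\lambda$.
Write $\lambda=\zeta^3$, $\kappa=\diag(\zeta^{-1},1,\zeta)$ and $U=\Phi|_{\lambda=1}$, so
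that $\kappa\Phi\kappa^{-1}=\zeta U$. With $\nabla'=\partial_z+\mathrm{ad}\,D$ and
$\nabla''=\partial_{\bar z}-\mathrm{ad}\,D^*$, the matrix $x=\kappa y\kappa^{-1}$
satisfies
\[
\nabla'x=-\zeta[U,x],\qquad \nabla''x=\zeta^{-1}[U^t,x].
\]
Since $\nabla''U=0$ it follows that
\[
\nabla''\nabla'x+[U,[U^t,x]]=0.
\]
This is an elliptic equation on $\C/\Lambda$ in which $\zeta$ does not appear. The
entries of its solutions therefore span a fixed finite dimensional space $W$ of smooth
functions on $\C/\Lambda$. The entries of $y$ are constant multiples of those of $x$, so
$y$ lies in the space $J$ of trace free matrices with entries in $W$. This proves the
claim.

On $J$ the map $y\mapsto dy-[y,\alpha]$ has the form
$M(\lambda)=\lambda^{-1}M_{-1}+M_0+\lambda M_1$, where the $M_k$ are fixed linear maps
into a finite dimensional space. We have shown that $M(\lambda)$ has a kernel for
infinitely many $\lambda$. So all its minors of size $\dim J$ vanish identically, and it
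has a kernel over the field $\C(\lambda)$. Clearing denominators gives the required
element of $J\otimes B$.
\end{proof}

The polynomial Killing fields form a $B$-algebra $\caA$. By \eqref{eq:sym} it is
preserved by $\xi\mapsto\xi^*$ and $\xi\mapsto\xi^\mu$. By \eqref{eq:lax} evaluation at
$z=0$ embeds it in $\gl_3(B)$, and in this way it acts on $B^3$. Let
$K\subset\gl_3(\C(\lambda))$ be its span over $\C(\lambda)$.

Define $e_j\in B^3$ for all $j\in\Z$ by $e_{j+3}=\lambda e_j$. These form a basis of
$B^3$ over $\C$. We give $e_j$ weight $j$, and say that a matrix in $\gl_3(B)$ has weight
$n$ if it maps each $e_j$ into $\C e_{j+n}$. Thus $\Phi^*,D,\Phi,\lambda I$ have weights
$-1,0,1,3$. Every vector or matrix is a finite sum of components of pure weight, and
$\deg$ will denote the highest weight which occurs.

\begin{lem}\label{lem:algebra}
(i) The highest and lowest weight components of a non-zero $\xi\in\caA$ are constant
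multiples of integer powers of $\Phi$ and $\Phi^*$ respectively. Some $\eta\in\caA$ has
highest component $\Phi$.\\
(ii) $K$ is a field of degree three over $\C(\lambda)$, and every $\xi\in\caA$ is
$\Lambda$-periodic.\\
(iii) $\caA$ is the commutant of $\eta(0)$ in $\gl_3(B)$.
\end{lem}
\begin{proof}
(i) Let $\xi_n$ be the highest component of $\xi$. The part of $\xi_z=[\xi,D+\Phi]$ of
weight $n+1$ is $[\xi_n,\Phi]=0$. So the diagonal matrix $\xi_n\Phi^{-n}$ commutes with
$\Phi$, and is therefore a scalar $c(z)$. Now $3c^3$ is the coefficient of $\lambda^n$ in
$\mathrm{tr}\,\xi^3$, which is independent of $z$ by \eqref{eq:lax}. Hence $c$ is
constant. For the lowest component apply this to $\xi^*$. If $\xi$ is the trace free
field of proposition \ref{prop:killing} then $3\nmid n$, since $\Phi^3=\lambda I$. So we
obtain $\eta$ by multiplying $\xi$ or $\xi^2$ by a monomial in $\lambda$.

(ii) By (i), $\caA$ has no zero divisors. So $K$, being finite dimensional over
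$\C(\lambda)$, is a division algebra. Since $\C(\lambda)^3$ is a vector space over $K$,
the dimension of $K$ divides $3$. The same holds for the subfield generated by any
non-scalar element, which must therefore be all of $K$. In particular $K$ is generated by
the periodic field of proposition \ref{prop:killing}, and also by $\eta$.

(iii) As $\C(\lambda)^3$ is one dimensional over $K$, a matrix $Y\in\gl_3(B)$ commuting
with $\eta(0)$ lies in $K$. Write $Y=\xi(0)/p$ with $\xi\in\caA$ and $p\in B$. Then
$\xi/p=F^{-1}YF$ has no poles in $\C^*$, so it is a polynomial Killing field.
\end{proof}

\subsection{The spectral curve.}\label{sec:curve}

By lemma \ref{lem:algebra}(i), $\deg$ is additive on products $\xi\xi'$ and $\xi v$, for
$\xi,\xi'\in\caA$ and $v\in B^3$. It therefore extends to $K$ and $\C(\lambda)^3$ with
the same property. Then $-\deg$ is a valuation of $K$ with $\deg\eta=1$ and
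$\deg\lambda=3$. It defines a point $P_\infty$ of the smooth model of $K$ at which
$\lambda$ has a triple pole, necessarily its only pole. In the same way the lowest weight
defines the only zero $P_0$ of $\lambda$. Let $X$ be the curve
$X^\circ=\mathrm{Spec}\,\caA$ completed by these two smooth points. The involutions
$\xi\mapsto\xi^*$ and $\xi\mapsto\xi^\mu$ of $\caA$ induce involutions $\rho$ and $\mu$
of $X$, covering $\lambda\mapsto\bar\lambda^{-1}$ and $\lambda\mapsto-\lambda$.

A vector $v\in\C(\lambda)^3$ is regular at $\lambda=\infty$ exactly when $\deg v\leq1$.
These vectors form a module over the local ring $\{\xi\in K:\deg\xi\leq0\}$ of
$P_\infty$. Likewise the vectors regular at $\lambda=0$, which are those with lowest
weight at least $-1$, form a module over the local ring of $P_0$. So the trivial bundle
$E=\hat\C\times\C^3$ is a $\lambda_*\caO_X$-module; that is, $E=\lambda_*\caL$ for a
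torsion free sheaf $\caL$ of rank one. A local section of $\caL$ vanishes at $P_\infty$
exactly when its $e_1$-component vanishes at $\lambda=\infty$, and at $P_0$ exactly when
its $e_{-1}$-component vanishes at $\lambda=0$.

\begin{prop}\label{prop:data}
$(X,\lambda,\caL,\mu)$ is spectral data. Its equivalence class depends only on the
congruence class of $\varphi$.
\end{prop}
\begin{proof}
Let $|\lambda_0|=1$. By lemma \ref{lem:algebra}(iii), evaluation at $\lambda_0$ embeds
the three dimensional ring $\caA/(\lambda-\lambda_0)\caA$ in $\gl_3(\C)$. Its image is
commutative and closed under $\dagger$, so it is unitarily conjugate to the algebra of
diagonal matrices, on which $\dagger$ is complex conjugation. Hence the fibre over
$\lambda_0$ consists of three distinct points, each fixed by $\rho$. This completes (a)
and (b), and (c) follows from lemma \ref{lem:algebra}(iii). For (d) take
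\[
h(v,w)=w(\bar\lambda^{-1})^\dagger v(\lambda),\qquad b(v,w)=w(-\lambda)^tTv(\lambda),
\]
which satisfy \eqref{eq:adjoint} by the definitions of $\xi^*$ and $\xi^\mu$.

The construction uses only $s$, which is unchanged by $U_3$. Replacing $\varphi(z)$ by
$\varphi(\epsilon z)$, with $\epsilon^3=1$, replaces $\alpha$ by the pullback of
$S^{-1}\alpha S$, where $S=\diag(\epsilon^{-1},1,\epsilon)$. So it conjugates $\caA$ by
the automorphism $S$ of $E$, and the new data is equivalent to the old.
\end{proof}

\noindent
\textit{Remark.} If $\caA$ acts on rows rather than columns, as it does when one
dualises the bundle of eigenlines, then $\caL$ is replaced by $\mu_*\caL$. This is an
involution on the set of spectral data, so the choice does not affect the theorem.

\section{From spectral data to tori.}

\subsection{The Baker--Akhiezer section.}

Let $(X,\lambda,\caL,\mu)$ be any spectral data and put
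$E_z=\lambda_*(\caL\otimes L_z)$. The exponential factors cancel in the products $vw^*$
and $vw^\mu$, so \eqref{eq:pairings} defines non-degenerate pairings on every $E_z$.

Fix generators $\sigma_\infty$ and $\sigma_0$ of $\caL(-P_0-P_\infty)$ near $P_\infty$
and $P_0$. For $j\in\Z$ let $V_j(z)$ be the space of holomorphic sections $v$ of $\caL$
over $X^\circ$ which have, at $P_\infty$ and $P_0$ respectively, the form
\begin{equation}\label{eq:expansion}
v=e^{z\zeta}\zeta^j\big(c_\infty+O(\zeta^{-1})\big)\sigma_\infty,\qquad
v=e^{-\bar z/\zeta}\zeta^j\big(c_0+O(\zeta)\big)\sigma_0,
\end{equation}
with $c_\infty,c_0\in\C$. Thus $V_{-1},V_0,V_1\subset H^0(E_z)$, and $V_0$ consists of
the global sections of $\caL\otimes L_z$ which vanish at $P_0$ and $P_\infty$. Since $R$
has multiplicity two at these points, the functions $\sigma_\infty\sigma_0^*$,
$\sigma_\infty\sigma_\infty^\mu$ are holomorphic and non-zero at $P_\infty$, as are
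$\sigma_0\sigma_\infty^*$, $\sigma_0\sigma_0^\mu$ at $P_0$.

\begin{lem}\label{lem:BA}
(i) $V_{-1}(z),V_0(z),V_1(z)$ are mutually orthogonal for $h$.\\
(ii) If $v\in V_j(z)$ is non-zero then $h(v,v)$ is positive and independent of $\lambda$,
and $c_\infty c_0\neq0$.\\
(iii) $V_0(z)$ is spanned by a unique section $\psi(z)$ with $c_\infty=1$. This section
and its expansions \eqref{eq:expansion} are real analytic in $z$.\\
(iv) The coefficient $c_0$ of $\psi$, and the number $h(\psi,\psi)$, are independent
of $z$.
\end{lem}
\begin{proof}
For $v\in V_i$ and $w\in V_j$ the product $vw^*$ is $O(\zeta^{i-j})$ at both $P_0$ and
$P_\infty$. So $h(v,w)$ is a holomorphic function on $\C^*$ which is
$O(|\lambda|^{(i-j)/3})$ at both ends. It vanishes if $3\nmid i-j$, which gives (i), and
it is constant if $i=j$. Letting $\lambda\to\infty$ we find
\begin{equation}\label{eq:norm}
h(v,v)=3c_\infty\bar c_0\,(\sigma_\infty\sigma_0^*)(P_\infty).
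\end{equation}
A non-zero $v$ cannot vanish over the whole unit circle, where $h$ is positive definite.
So this constant is positive, which gives (ii).

By (ii) the linear form $c_\infty$ is injective on $V_0$, so $\dim V_0\leq1$. On the
other hand $h$ identifies the dual of $E_z$ with the conjugate of its pullback by
$\lambda\mapsto\bar\lambda^{-1}$, so $\deg E_z=0$. The Riemann--Roch formula now gives
\[
3+\dim H^1(E_z)=\dim H^0(E_z)\leq\dim V_0+2\leq3.
\]
Hence $\dim V_0=1$ and $H^1(E_z)=0$. Treating $z$ and $\bar z$ as independent variables
places the bundles $E_z$ in a holomorphic family over $\C^2$. By Grauert's theorem
$H^0(E_z)$ has, locally in $z$, a real analytic basis. The coordinates of $\psi$ in this
basis are the unique solution of three linear equations with real analytic coefficients.
This proves (iii).

Finally, $b(\psi,\psi)$ is holomorphic on $\hat\C$, so its values at $\infty$ and $0$
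agree:
\[
(\sigma_\infty\sigma_\infty^\mu)(P_\infty)=c_0^2\,(\sigma_0\sigma_0^\mu)(P_0).
\]
Since $c_0$ is continuous in $z$ it is constant, and by \eqref{eq:norm} so is
$h(\psi,\psi)$.
\end{proof}

Scale $h$ so that $h(\psi,\psi)=1$. For $|\lambda|=1$ let $f^\lambda(z)$ be the value of
$\psi(z)$ in the fibre of $E$ at $\lambda$. This fibre does not depend on $z$, and we
identify it with $\C^3$ by an $h$-unitary basis.

\begin{prop}\label{prop:surface}
The map $\varphi=[f^1]$ is a conformal minimal Lagrangian immersion of $\C$ with $Q=1$.
Up to congruence it depends only on the equivalence class of the data. If $s$ and
$\alpha$ are those of $\varphi$, then
\[
\Psi=(-\psi_{\bar z}/s,\ \psi,\ \psi_z/s)
\]
trivialises $E_z$ over $\hat\C$ and satisfies $d\Psi=\Psi\alpha$ over $\C^*$.
\end{prop}
\begin{proof}
Differentiate the expansions \eqref{eq:expansion} of $\psi$. Because $c_\infty$ and $c_0$
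are constant we find
\[
0\neq\psi_z\in V_1,\qquad \psi_{\bar z}\in V_{-1},\qquad \psi_{z\bar z}\in V_0=\C\psi.
\]
By lemma \ref{lem:BA} every $f^\lambda$ satisfies \eqref{eq:ML}, and
$s^2=h(\psi_z,\psi_z)$ is the same for all $\lambda$. Further, $\psi_{zzz}-\lambda\psi$
is $e^{z\zeta}O(\zeta^2)\sigma_\infty$ at $P_\infty$ and
$e^{-\bar z/\zeta}O(\zeta)\sigma_0$ at $P_0$. So $h(\psi_{zzz}-\lambda\psi,\psi)$ is
$O(|\lambda|^{2/3})$ at $\infty$ and tends to zero at $0$, and therefore vanishes. Thus
$f^\lambda$ has $Q=\lambda$.

It follows that over the unit circle $\Psi$ is the unitary frame \eqref{eq:frame} of
$f^\lambda$ and $d\Psi=\Psi\alpha$. By analytic continuation this equation holds over
$\C^*$. The columns of $\Psi$ are global sections of $E_z$ whose Gram matrix for $h$ is
identically $I$, so they are independent in every fibre.

As for the choices made, $V_0(z)$ does not depend on $\sigma_0,\sigma_\infty$. The
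pairing $h$ is unique up to scale, since by (c) the automorphisms of $\caL$ are
constants. Changing $\zeta$ or the unitary basis changes $\varphi$ by a congruence.
\end{proof}

\begin{lem}\label{lem:back}
Suppose the data comes from a torus as in section three. Then, for a suitable choice of
$\zeta$, $F(z)e_0$ spans $V_0(z)$. Hence proposition \ref{prop:surface} gives back the
original torus.
\end{lem}
\begin{proof}
Take $\eta$ as in lemma \ref{lem:algebra}, and view it also as a function on $X$. Since
$\deg(\eta^3-\lambda)<3$ we can choose $\zeta$ so that $\eta-\zeta$ is holomorphic at
$P_\infty$. Then $\eta^*-\zeta^{-1}$ is holomorphic at $P_0$. By \eqref{eq:lax} the
matrix $G=e^{-z\eta(0)}F$ satisfies
\[
dG=G\,(\alpha-\eta\,dz),\qquad G(0)=I.
\]
The form $\alpha-\eta\,dz$ has no component of positive weight. In other words it is
holomorphic at $\lambda=\infty$ and upper triangular there, so the same is true of $G$.
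Therefore $Ge_0$ is a local section of $\caL$ vanishing at $P_\infty$, and
$Fe_0=e^{z\eta}Ge_0$ has the first expansion in \eqref{eq:expansion} with $j=0$. In the
same way $\alpha+\eta^*d\bar z$ has no component of negative weight, so
$e^{\bar z\eta^*(0)}F$ is holomorphic and lower triangular at $\lambda=0$. This gives the
second expansion. At $\lambda=1$ we have $Fe_0=f$, and $h$ is the standard inner product.
\end{proof}

\subsection{The classification of minimal Lagrangian tori.}

\begin{theor}[McIntosh]\label{th:main}
The constructions of propositions \ref{prop:data} and \ref{prop:surface} are mutually
inverse bijections between:\\
(i) based minimal Lagrangian tori in $\CP^2$, up to congruence;\\
(ii) spectral data $(X,\lambda,\caL,\mu)$ for which $L'$ is doubly periodic, up to
equivalence.
\end{theor}
\begin{proof}
Start with a torus. By lemma \ref{lem:back} it is recovered from its data, and we must
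show that $L'_\tau$ is trivial for each $\tau\in\Lambda$. Since $\eta$ is periodic,
$F(\tau)$ commutes with $\eta(0)$. Put $\mathrm{ad}\,\eta(0)$ in Smith normal form over
the principal ideal domain $B$. This shows that a basis of its kernel, which is $\caA$ by
lemma \ref{lem:algebra}(iii), is also a basis of its kernel over the holomorphic
functions on $\C^*$. So $F(\tau)$ acts on $\caL$ as multiplication by a holomorphic
function $\theta$ on $X^\circ$. The same applies to $F(\tau)^{-1}$, so $\theta$ has no
zeros. By lemma \ref{lem:back} we have $e_0\in V_0(0)$ and $\theta e_0\in V_0(\tau)$, and
by lemma \ref{lem:BA}(ii) both have non-zero leading coefficients. Hence $\theta$ is a
nowhere vanishing global section of $L_\tau$. Finally, $f(z+\tau)$ and $f(z)$ are
horizontal lifts of the same map, so they differ by a constant phase and $F(\tau)$ is
scalar at $\lambda=1$. Thus $\theta(O_1)=\theta(O_2)=\theta(O_3)$, and $\theta$
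trivialises $L'_\tau$.

Conversely, start with data as in (ii) and construct $\varphi$ by proposition
\ref{prop:surface}. If $\theta$ trivialises $L'_\tau$ then $\theta V_0(z)=V_0(z+\tau)$,
and $\theta$ acts as a scalar on the fibre of $E$ at $\lambda=1$. So
$\varphi(z+\tau)=\varphi(z)$, and $\varphi$ is a torus.

It remains to compute the spectral data of this torus. Let $a$ belong to the coordinate
ring $\C[X^\circ]$. Multiplication by $a$ is a meromorphic endomorphism of $E_z$ with
poles only at $0$ and $\infty$, of order bounded independently of $z$. So
$\Psi^{-1}a\Psi$ is a Laurent polynomial in $\lambda$, and it satisfies \eqref{eq:lax}
because $d\Psi=\Psi\alpha$. Use $\Psi(0)$ to identify $E$ with $\hat\C\times\C^3$. We
have just shown that $\C[X^\circ]\subset\caA$ inside $\gl_3(B)$. But $\caA$ is
commutative, so its elements are endomorphisms of $\caL$ over $X^\circ$, and (c) gives
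$\caA=\C[X^\circ]$. The curve of section \ref{sec:curve} is therefore $X$, with the same
function $\lambda$. Its sheaf is $\caL$, since both sheaves have direct image $E$ with
the same action of the function field.
\end{proof}

\noindent
\textit{Remark.} Since $\alpha$ is trace free we have $\det F=1$, so the phase by which
$f(z+\tau)$ differs from $f(z)$ is a cube root of unity. Thus $f$ closes up on a cover of
$\C/\Lambda$ of degree one or three. The cone over $f$ is special Lagrangian for some
constant phase, and this is how the theorem classifies special Lagrangian cones over tori
in \cite{McI03}.

\end{document}
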